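\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{prop}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Arithmeticity of quaternionic cusp forms on $\mathrm{Sp}(1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

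\begin{abstract} We prove that the quaternionic cusp forms on $\Sp(1,n)$ of any congruence level and any weight $\kappa\ge 4$ have a basis whose Fourier coefficients of index $\xi$ are algebraic multiples of the $\kappa$-th power of the CM period of $\Q(\xi)$. The periods cannot be removed: unlike on the exceptional groups, there is in general no basis with algebraic Fourier coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the automorphic forms on quaternionic hyperbolic space that were introduced by Arakawa \cite{Ar}. Its aim is to determine the arithmetic nature of their Fourier coefficients. These forms have a weight $\kappa$, and for $\kappa\ge 2n$ they generate the quaternionic discrete series of $\Sp(1,n)$ in the sense of Gross and Wallach \cite{GW}. There is no Shimura variety behind them and they do not form a ring. Nevertheless they have Fourier--Jacobi expansions much like those of holomorphic forms \cite{Ar,Na}. The coefficients are theta functions $\theta_{\gamma,\xi}$, where $\gamma$ specifies a cusp and $\xi$ is a pure quaternion.

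The problem of understanding the arithmetic of these coefficients was raised by Narita \cite{NaP}. For other quaternionic groups one expects a basis of cusp forms with algebraic Fourier coefficients. Pollack proved this for $G_2$ in even weights at least six \cite{P1} and for $F_4,E_6,E_7,E_8$ \cite{P2}. There are also results for theta lifts and Eisenstein series on $\mathrm{U}(2,n)$ \cite{HMY,KS}. None of this work applies to $\Sp(1,n)$. The results we know of for this group concern special forms with $n=1$. Yamauchi and Narita \cite{YN} constructed theta series with algebraic coefficients, and Murase and Narita \cite{MN} expressed the coefficients of Arakawa lifts through toral periods.

We prove two theorems, whose notation is set up in section 2. Every index $\xi$ generates an imaginary quadratic field $K=\Q(\xi)$. Let $\Omega_\xi=\Omega_K\in\C^\times$ be a period of $K$, i.e. a number for which the lattice $\Omega_K\OO_K$ has algebraic invariants $g_2,g_3$.

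\begin{thm}\label{main} Let $n\ge1$ and $\kappa\ge4$, and let $\Gamma$ be a congruence subgroup of the unitary group $G$ of a Hermitian form of signature $(n,1)$ over a definite quaternion algebra over $\Q$. Then $S_\kappa(\Gamma)$ has a basis of forms with the following property: for all $\gamma\in G(\Q)$, all $\xi$ and all $j\ge0$, the Taylor coefficients of degree $j$ of $\theta_{\gamma,\xi}$ lie in $\Qb\cdot\Omega_\xi^{\kappa+j}$. In particular the Fourier coefficients $c(\gamma,\xi)=\theta_{\gamma,\xi}(0)$ of these forms lie in $\Qb\cdot\Omega_\xi^\kappa$.
\end{thm}

\begin{thm}\label{neg} Let $\kappa\ge4$. Then $S_\kappa(\Gamma)$ has a basis with algebraic Fourier coefficients if and only if it is spanned by forms each of which is supported on a single imaginary quadratic field. If $\kappa>4n$ then this fails for all sufficiently small $\Gamma$.
\end{thm}

For $n\ge2$, Theorem \ref{main} covers the whole discrete series range $\kappa\ge2n$ and also the weights $4\le\kappa<2n$ below it. The Hecke operators preserve the property in the theorem, so their eigenvalues are algebraic in all these weights. We do not treat $\kappa\le3$.

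Section 2 collects the necessary facts about quaternionic modular forms and theta functions. Section 3 proves Theorem \ref{main} for $n=1$ by pairing cusp forms with Eisenstein classes on Bianchi manifolds. Section 4 deduces the general case by taking Taylor coefficients along quaternionic lines. Its main point is an automatic convergence theorem in rank one. Section 5 proves Theorem \ref{neg}.

\section{Quaternionic unitary groups and modular forms}

In this section we fix coordinates and recall the Fourier--Jacobi expansion. See \cite{Ar,Na} for a treatment in the language of representation theory.

Let $B$ be a definite quaternion algebra over $\Q$ with maximal order $\OO$, and let $B^0$ be the set of elements of trace zero. We embed $B$ in $M_2(\Qb)\subseteq M_2(\C)$ in such a way that $\bar b$ is the conjugate transpose $b^*$. Put $\HH=B\otimes\R$, $|b|^2=\det b$, $\re(b)=\tr(b)/2$ and $\mathbf e(t)=e^{2\pi it}$. Write column vectors in $B^{n+1}$ as $X=(x,w,z)$ with $w\in B^{n-1}$. Every Hermitian form of signature $(n,1)$ over $B$ is equivalent to
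$$\langle X,X'\rangle=w^*w'-\bar xz'-\bar zx'.$$
Let $G$ be its unitary group, so $G(\R)=\Sp(1,n)$. Let $\Gamma(M)$ be the principal congruence subgroup of level $M$ in $G(\Z)=G(\Q)\cap\mathrm{GL}_{n+1}(\OO)$.

A vector $X\in\HH^{n+1}$ is a complex matrix $(X_{ak})$ with $2n+2$ rows and two columns. Since $\HH^{n+1}$ is a real form of the space of all such matrices, we have Wirtinger derivatives $\partial_{ak}=\partial/\partial X_{ak}$. A \textbf{regular function} of weight $\kappa\ge1$ is a function $F(X,p)$ which is smooth in $X$, is a homogeneous polynomial of degree $\kappa$ in a row vector $p\in\C^2$, and satisfies
\begin{equation}\label{reg}
F(Xh,ph)=|h|^{-2}F(X,p)\quad(h\in\HH^\times),\qquad D_aF:=(\partial_{a1}\partial_{p_2}-\partial_{a2}\partial_{p_1})F=0\quad(1\le a\le 2n+2).
\end{equation}
(These are the generalized Cauchy--Fueter equations of twistor theory; compare \cite{Ba}.) The conditions are preserved by $F\mapsto F\circ g=F(gX,p)$ for $g\in\mathrm{GL}_{n+1}(\HH)$.

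\begin{lem}\label{basic} (i) If $F$ satisfies the first condition in \eqref{reg}, then where $z\ne0$ the equations $D_aF=0$ for the two rows of $z$ follow from the others.

(ii) If $F$ is regular then $\partial_{a_1k_1}\cdots\partial_{a_jk_j}\partial_{p_{l_1}}\cdots\partial_{p_{l_\kappa}}F$ is symmetric in the indices $k_1,\dots,k_j,l_1,\dots,l_\kappa$. In particular $(\partial_{a1}\partial_{b2}-\partial_{a2}\partial_{b1})F=0$ for all $a,b$, and $F$ is harmonic in $X$.
\end{lem}
\begin{proof} Differentiating the first condition gives $(\sum_aX_{ak}\partial_{al}+p_k\partial_{p_l})F=-\delta_{kl}F$. This implies $\sum_aX_{ak}D_aF=0$ for $k=1,2$, and (i) follows because $z$ is invertible. In (ii), the equations $D_aF=0$ allow us to interchange any $k_i$ with any $l_m$, and these transpositions generate the symmetric group. If $a,b$ are the rows of one quaternionic coordinate then $\partial_{a1}\partial_{b2}-\partial_{a2}\partial_{b1}$ is a multiple of the Laplacian in that coordinate.
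\end{proof}

A \textbf{cusp form} of weight $\kappa$ for a congruence subgroup $\Gamma$ is a $\Gamma$-invariant regular function on the cone $\langle X,X\rangle<0$ for which
$$\|F\|=\sup_{X,\ |p|=1}\big|\tfrac12\langle X,X\rangle\big|^{\kappa/2+1}|F(X,p)|$$
is finite. The cusp forms make up a finite-dimensional space $S_\kappa(\Gamma)$.

To compare this with the usual definition, fix $X_0$ of norm $-1$. The function $g\mapsto F(gX_0,\cdot)$ is bounded and has type $\Sym^\kappa\boxtimes1$ under $\Sp(1)\times\Sp(n)$. By Lemma \ref{basic}(i), applied in an orthogonal basis ending in $X_0$, regularity says that the component of its gradient in $\Sym^{\kappa-1}\boxtimes\C^{2n}$ vanishes. This is Schmid's equation. For $\kappa\ge2n$, the space $S_\kappa(\Gamma)$ is therefore the multiplicity space of the quaternionic discrete series with that lowest type in the cuspidal spectrum \cite{GW,Na}.

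For $\xi\in B^0\setminus\{0\}$ choose a unit column vector $u_\xi\in\Qb^2$ with $\xi u_\xi=i|\xi|u_\xi$, depending only on the ray $\Q_{>0}\xi$. We identify $\Q(\xi)$ with $\Q(i|\xi|)\subseteq\C$ and put
$$q^\xi=\exp(-4\pi|\xi|\,u_\xi^*xu_\xi)=\mathbf e(\tr(\xi x))\,e^{-4\pi|\xi|\re(x)}.$$
The map $w\mapsto wu_\xi$ is an $\R$-linear isometry $\HH^{n-1}\to\C^{2n-2}$. The vector $(x,w,1)$ has norm $-2y$, where $y=\re(x)-|w|^2/2$.

\begin{lem}[Arakawa, Narita] For $F\in S_\kappa(\Gamma)$ and $\gamma\in G(\Q)$ there is an expansion
\begin{equation}\label{FJ}
(F\circ\gamma)((x,w,1),p)=\sum_{\xi\ne0}\theta_{\gamma,\xi}(wu_\xi)\,(pu_\xi)^\kappa q^\xi,
\end{equation}
where $\xi$ runs through a lattice in $B^0$ depending on $\Gamma$ and $\gamma$. The functions $\theta_{\gamma,\xi}$ are entire, and for all $y>0$
\begin{equation}\label{hecke}
\|\theta_{\gamma,\xi}\|:=\sup_\zeta|\theta_{\gamma,\xi}(\zeta)|e^{-2\pi|\xi||\zeta|^2}\le\|F\|\,y^{-\kappa/2-1}e^{4\pi|\xi|y}.
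\end{equation}
Each term of \eqref{FJ} extends by homogeneity to a regular function.
\end{lem}
\begin{proof} Expand in the imaginary part of $x$. The component $f(r,w,p)\mathbf e(\tr(\xi x))$, where $r=\re(x)$, is regular and bounded by $\|F\|y^{-\kappa/2-1}$ for $|p|=1$. After conjugating we may assume $\xi=\diag(i|\xi|,-i|\xi|)$. The equations for the rows of $x$ become
$$(\partial_r-4\pi|\xi|)\partial_{p_2}f=0,\qquad(\partial_r+4\pi|\xi|)\partial_{p_1}f=0.$$
The bound forces $f=0$ if $\xi=0$, and $f=\theta(w)p_1^\kappa e^{-4\pi|\xi|r}$ otherwise. The equations for the rows of $w$ say that $\theta$ is holomorphic in the first column of $w$.
\end{proof}

Let $P$ be the stabilizer of the line through $X_\infty=(1,0,0)$. The group $P(\Q)$ is generated by the maps
\begin{align*}
n(\lambda,t)X&=\big(x+\lambda^*w+(\tfrac12|\lambda|^2+t)z,\ w+\lambda z,\ z\big),&&\lambda\in B^{n-1},\ t\in B^0,\\
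m(d,A)X&=(dx,\ Aw,\ \bar d^{-1}z),&&d\in B^\times,\ A^*A=1.
\end{align*}
Substituting these in \eqref{FJ} gives
\begin{equation}\label{Pact}
\theta_{\gamma n(\lambda,t),\xi}=\mathbf e(\tr(\xi t))\,U_{\lambda u_\xi}\theta_{\gamma,\xi},\qquad
\theta_{\gamma m(d,A),\,\bar d\xi d}(\zeta)=|d|^2c^\kappa\,\theta_{\gamma,\xi}(cA\zeta).
\end{equation}
Here $c\in\Qb$ is defined by $\bar du_\xi=cu_{\bar d\xi d}$, and $U_\mu$ is the norm-preserving operator
$$U_\mu\theta(\zeta)=\exp\big(-4\pi|\xi|(\mu^*\zeta+\tfrac12|\mu|^2)\big)\theta(\zeta+\mu).$$
In particular the \textbf{Fourier coefficients} $c(\gamma,\xi)=\theta_{\gamma,\xi}(0)$, $\gamma\in G(\Q)$, determine $F$. Moreover $\theta_{\gamma,\xi}$ belongs to the space $\Theta_\xi$ of entire functions that are fixed by all $U_\mu$ with $\mu$ in some full lattice in $B^{n-1}u_\xi$.

We call $F$ \textbf{arithmetic} if it has the property in Theorem \ref{main}. For $\sigma\in\mathrm{Aut}(\C/\Qb)$ and $\theta=\sum_\alpha c_\alpha\zeta^\alpha\in\Theta_\xi$, define the power series
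$$\theta^\sigma=\sum_\alpha\Omega_\xi^{\kappa+|\alpha|}\,\sigma\big(\Omega_\xi^{-\kappa-|\alpha|}c_\alpha\big)\zeta^\alpha.$$
The next lemma is a form of Shimura's results on theta functions with complex multiplication \cite{Sh2}.

\begin{lem}\label{theta} If $\theta\in\Theta_\xi$ then $\theta^\sigma\in\Theta_\xi$. The functions $\theta^\sigma_{\gamma,\xi}$ again satisfy \eqref{Pact}.
\end{lem}
\begin{proof} The second relation in \eqref{Pact} is clearly preserved. For the rest it is enough to find a spanning set of $\Theta_\xi$ which is permuted up to roots of unity by the $U_\mu$, $\mu\in B^{n-1}u_\xi$, and whose Taylor coefficients of degree $j$ lie in $C\Omega_\xi^j\Qb$ for one constant $C\neq0$.

The set $B^{n-1}u_\xi\subseteq\Qb^{2n-2}$ is a vector space of dimension $2n-2$ over $K=\Q(\xi)$, on which $\mu^*\mu'$ is a $K$-valued Hermitian form. Choosing an orthogonal basis reduces us to one variable $\zeta$, with $\mu\in K$ and with $4|\xi|\mu^*\zeta$ replaced by $\bar\mu\zeta/\mathrm{Im}(\tau)$ for some $\tau\in K$. Here we take
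$$e^{\pi\zeta^2/(2\mathrm{Im}\,\tau)}\sum_{m\in\Z+a}\mathbf e\big(m^2\tau/2+m(\zeta+b)\big),\qquad a,b\in\Q.$$
These functions span and are permuted as required (\cite{Mu}, Chapter I, \S3). The coefficient of $\zeta^j$ is a rational multiple of $(2\pi i)^j$ times the value at $\tau$ of a Maass--Shimura derivative, of weight $j+1/2$, of a unary theta series with algebraic coefficients. By \cite{Sh1} that value lies in $(\Omega_K/\pi)^{j+1/2}\Qb$.
\end{proof}

\section{Periods and Fourier coefficients on $\Sp(1,1)$}

In this section $n=1$ and $\kappa\ge4$. The symmetric space is the real hyperbolic space $\mathcal D=\{x\in\HH:\re(x)>0\}$, and the $\theta_{\gamma,\xi}$ are constants. We will use an Eisenstein series to prove algebraicity of a Dirichlet series formed from the Fourier coefficients along a ray, and then recover the individual coefficients from it. (The same two steps give rational spanning sets for Weil representations in \cite{Wi}.) The integral we use is that of Andrianov and Piatetski-Shapiro \cite{An,PS}. For the split group it was interpreted cohomologically by Harris \cite{Hs}.

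Let $\tilde G$ be the similitude group, an inner form of $\mathrm{GSp}_4$, with multiplier $\nu$. Let $\tilde G(\Q)^+$ be the subgroup where $\nu>0$. Let $\cS$ be the space of functions $\Phi(X,p;g)$, $g\in\tilde G(\A_f)$, which are right-invariant under an open subgroup, are cusp forms of weight $\kappa$ for each $g$, and satisfy
$$\Phi(\gamma X,p;\gamma g)=\nu(\gamma)^{-\kappa/2-1}\Phi(X,p;g),\qquad\gamma\in\tilde G(\Q)^+.$$
This is an admissible unitary representation of $\tilde G(\A_f)$. Every $F\in S_\kappa(\Gamma)$ equals $\Phi(\cdot\,;1)$ for some $\Phi\in\cS$, and then $F\circ\gamma=\Phi(\cdot\,;\gamma^{-1})$. We write $a_\Phi(\xi;g)$ for the Fourier coefficients of $\Phi(\cdot\,;g)$.

\begin{lem}\label{satake} Let $\Pi\subseteq\cS$ be irreducible and let $\ell$ be a prime at which $B$ and $\Pi$ are unramified. The four spinor Satake parameters of $\Pi_\ell$ have absolute value at most $\ell^{1/2}$.
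\end{lem}
\begin{proof} The bound holds for every infinite-dimensional unitary spherical representation of $\mathrm{GSp}_4(\Q_\ell)$, by the classification of Sally and Tadi\'c (\cite{RS}, Tables A.2 and A.7). If $\Pi_\ell$ were one-dimensional, then by strong approximation the forms in $\Pi$ would be invariant under $G(\R)$. They would then vanish by \eqref{FJ}.
\end{proof}

Let $E$ be the space of homogeneous polynomials of degree $\kappa-2$ in a row vector $\alpha\in\C^4$, on which $\gamma\in\tilde G(\Q)$ acts by $(\gamma Q)(\alpha)=Q(\alpha\gamma/\sqrt{|\nu(\gamma)|})$. This action is defined over $\Qb$. Hence so is the representation
$$H_c=\varinjlim_U H^2_c\big(\tilde G(\Q)^+\backslash\mathcal D\times\tilde G(\A_f)/U,\ E\big).$$
The action of $\tilde G(\Q)^+$ on $\mathcal D$ extends to $\tilde G(\Q)$ if we let $\epsilon=\diag(-1,1)$ act by $x\mapsto\bar x$. This gives an involution $\iota$ of $H_c$, which is defined over $\Qb$ and commutes with $\tilde G(\A_f)$.

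For $\Phi\in\cS$ put $\Phi_{kl}=\partial_{p_k}\partial_{p_l}\Phi$ and define an $E$-valued $2$-form by
$$\omega_\Phi(g)(\alpha)=\sum_{k,l=1}^2\Phi_{kl}(X,\alpha X;g)\,dx_{1k}\wedge dx_{2l},\qquad X=(x,1).$$
If $X_1,X_2$ denote the columns of $X$, this is the restriction to $z=1$ of $\frac12\sum\Phi_{kl}(X,\alpha X;g)\det(X_1,X_2,dX_k,dX_l)$. That form descends to $\mathcal D$ by \eqref{reg}. Since $\det\gamma=\nu(\gamma)^2$, we get $\gamma^*\omega_\Phi(\gamma g)=\gamma\cdot\omega_\Phi(g)$ for $\gamma\in\tilde G(\Q)^+$. The equations $D_a\Phi=0$ imply that $\omega_\Phi$ is closed. It decreases rapidly at the cusps, so it has a class $[\omega_\Phi]\in H_c$ \cite{Bo}.

\begin{lem}\label{ES} The map $\cS\oplus\cS\to H_c$, $(\Phi,\Phi')\mapsto[\omega_\Phi]+\iota[\omega_{\Phi'}]$ is injective, and its image is defined over $\Qb$.
\end{lem}
\begin{proof} The highest weight of $E$ is $(\kappa-2,0)$, with $\kappa>2$. By the classification of cohomological representations (\cite{VZ}; \cite{BW}, Chapter VI), the only unitary representations of $\Sp(1,1)$ with cohomology in $E$ are the two discrete series with lowest types $\Sym^\kappa\boxtimes1$ and $1\boxtimes\Sym^\kappa$. Each has one-dimensional cohomology, in degree two. They occur in the discrete spectrum only cuspidally \cite{Wa}, and $\epsilon$ interchanges them. So the square-integrable harmonic $2$-forms are exactly the forms $\omega_\Phi+\iota\omega_{\Phi'}$.

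Cuspidal harmonic forms inject into cohomology \cite{Bo}, and every class in the image $H_!$ of $H_c$ in ordinary cohomology has a square-integrable harmonic representative. Therefore $\cS\oplus\cS\to H_!$ is an isomorphism.

The kernel of $H_c\to H_!$ is a quotient of $H^1$ of the boundary. This is parabolically induced from forms on the Levi factor with values in $H^1(\mathfrak n,E)$, where $\mathfrak n$ is the Lie algebra of the unipotent radical. By Kostant's theorem the normalized exponent of the split torus $\diag(r,1)$ on $H^1(\mathfrak n,E)$ is $\pm(\kappa-1)/2$. So at each good prime $\ell$, every constituent of the kernel has a spinor parameter of absolute value $\ell^{(\kappa-1)/2}>\ell^{1/2}$. By Lemma \ref{satake}, the image of $\cS\oplus\cS$ at any fixed level is a sum of generalized eigenspaces of the Hecke algebra at $\ell$. It is therefore defined over $\Qb$.
\end{proof}

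It follows that
$$\cS_0=\{\Phi\in\cS:\ [\omega_\Phi]+(-1)^{\kappa+1}\iota[\omega_\Phi]\text{ is defined over }\Qb\}$$
is a $\tilde G(\A_f)$-stable $\Qb$-structure on $\cS$. It is also stable under multiplication by $\chi(\nu(g))$ for every character $\chi$ of $\A_f^\times/\Q_{>0}$ with $\chi(-1)=1$, since this operation commutes with $\iota$.

Now fix $\xi$, let $K=\Q(\xi)$, and write $W_\Phi(g)=a_\Phi(\xi;g)$. Put $h(r)=\diag(r,1)$ and $n(t)=n(0,t)$, and embed $K^\times$ in $\tilde G$ by $d\mapsto\diag(d,d)$. The transformation law of $\Phi$ gives
\begin{equation}\label{W}
\begin{gathered}
W_\Phi(n(t)g)=\psi(\tr(\xi t))W_\Phi(g),\qquad W_\Phi(dg)=(d/|d|)^\kappa W_\Phi(g),\\
W_\Phi(h(m)g)=m^{-\kappa/2-1}a_\Phi(m\xi;g)
\end{gathered}
\end{equation}
for $t\in B^0\otimes\A_f$, $d\in K^\times$ and $m\in\Q_{>0}$. Here $\psi$ is the character of $\A_f/\hat\Z$ that equals $\mathbf e(-t)$ on $\Q$. Let $s_0=(\kappa-1)/2$, and for $\re(s)$ large define
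$$Z(\Phi,s)=\int_{\A_f^\times}W_\Phi(h(r))|r|^{s-3/2}\,d^\times r=\int_{\hat\Z^\times}\sum_{m\in\Q_{>0}}\frac{a_\Phi(m\xi;h(r))}{m^{s+s_0}}\,d^\times r,$$
where $\hat\Z^\times$ has volume one.

\begin{prop}\label{Zalg} $Z(\Phi,s)$ extends holomorphically to $\re(s)>1/2$. If $\Phi\in\cS_0$ then $Z(\Phi,s_0)\in\pi^{\kappa-1}\Qb$.
\end{prop}
\begin{proof} After conjugating by an algebraic unitary matrix, we may assume that $\xi=\diag(i|\xi|,-i|\xi|)$ and $u_\xi=(1,0)^T$. The centralizer $G_\xi$ of $\diag(\xi,-\xi)$ in $G$ is isomorphic to $\mathrm{SL}_2$ over $K$. It acts on the hyperbolic $3$-space
$$Y=\{x\in\mathcal D:\tr(\xi x)=0\}=\Big\{\begin{pmatrix}y&\zeta\\-\bar\zeta&y\end{pmatrix}:\ y>0,\ \zeta\in\C\Big\}.$$
It also preserves the subspace $E'\cong\Sym^{\kappa-2}\C^2$ of $E^\vee$ spanned by the evaluations $\mathrm{ev}_\alpha$ at the vectors $\alpha=(*,0,0,*)$. Let $\Gamma'=G_\xi(\Q)\cap\Gamma(M)$ with $M$ sufficiently divisible. The stabilizer $\Gamma'_\infty$ of $\infty$ is a lattice of translations of $\zeta$ by algebraic numbers. The $E'$-valued form $\eta=\mathrm{ev}_{(1,0,0,-\zeta)}\,d\zeta$ is closed and invariant under translations, and its norm is a constant times $y^{\kappa/2}$. Consider the Eisenstein series
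$$\mathcal E(s)=\sum_{\gamma\in\Gamma'_\infty\backslash\Gamma'}\gamma^{-1}\cdot\gamma^*(y^s\eta),\qquad\re(s)+\kappa/2>2.$$

We need the following facts from Harder's theory \cite{Ha}. The series $\mathcal E(s)$ extends holomorphically to $\re(s)+\kappa/2>1$. (The compact torus acts on $\eta$ by a character of weight $\pm\kappa$, which is not Weyl-invariant, so there are no residues.) The form $\mathcal E(0)$ is closed, and its class in $H^1(\Gamma',E')$ is defined over $\Qb$. The reason for the last statement is this. The cohomology of each boundary torus has the $\Qb$-basis $\eta$, $\mathrm{ev}_{(0,0,0,1)}d\bar\zeta$. There is no interior cohomology with coefficients in $E'$, and taking the $\eta$-coordinates at all cusps is an isomorphism on $H^1(\Gamma',E')$. The coordinates of $\mathcal E(0)$ are $(1,0,\dots,0)$.

The map from $\Gamma'\backslash Y$ to an arithmetic quotient of $\mathcal D$ is proper. Hence
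$$I(\omega,s)=\frac1{\mathrm{area}(\Gamma'_\infty\backslash\C)}\int_{\hat\Z^\times}\int_{\Gamma'\backslash Y}\omega(h(r))\wedge\mathcal E(s)\,d^\times r$$
defines at $s=0$ a linear form on $H_c$, at any given level, which is defined over $\Qb$. It can be evaluated on rapidly decreasing representatives.

The element $\epsilon=h(-1)$ normalizes $\Gamma'$, acts on $Y$ by the orientation-preserving map $\zeta\mapsto-\zeta$, and multiplies $\eta$ by $(-1)^{\kappa+1}$. Thus $I(\iota\omega,0)=(-1)^{\kappa+1}I(\omega,0)$. It follows that $I(\omega_\Phi,0)\in\Qb$ for $\Phi\in\cS_0$.

Finally we unfold. On $Y$ we have $(1,0,0,-\zeta)X=(y,0)$, and therefore
$$\omega_\Phi\wedge\eta=-\kappa(\kappa-1)\,y^{\kappa-2}\,\Phi(X,(1,0);g)\,dy\wedge d\bar\zeta\wedge d\zeta.$$
Integration over $\zeta$ removes all Fourier terms whose index is not in $\Q\xi$. The terms of index $m\xi$ with $m<0$ vanish at $p=(1,0)$. So for $\re(s)$ large,
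$$I(\omega_\Phi,s)=\pm2i\kappa(\kappa-1)\,\frac{\Gamma(\kappa-1+s)}{(4\pi|\xi|)^{\kappa-1+s}}\,Z(\Phi,s_0+s).$$
Both claims follow.
\end{proof}

\begin{prop}\label{n1} Theorem \ref{main} holds for $n=1$.
\end{prop}
\begin{proof} The $\Qb$-representation $\cS_0$ is a direct sum of irreducible representations $\Pi_0$. Each $\Pi=\Pi_0\otimes\C$ is irreducible and has algebraic Satake parameters. We will find a constant $C_\Pi\ne0$ such that $a_\Phi(\xi;1)\in C_\Pi\Omega_\xi^\kappa\Qb$ for all $\Phi\in\Pi_0$ and all $\xi$. By translation the same then holds for all $a_\Phi(\xi;g)$. So every $F\in S_\kappa(\Gamma)$ is a linear combination of arithmetic forms of some level, and averaging over $\Gamma$ finishes the proof.

Fix $\Phi\in\Pi_0$ and $\xi$. Let $\Lambda$ run through the characters of $\A_{K,f}^\times$ that restrict to $(d/|d|)^\kappa$ on $K^\times$. They have algebraic values. Put
$$W_{\Phi,\Lambda}(g)=\int_{K^\times\backslash\A_{K,f}^\times}\Lambda(t)^{-1}W_\Phi(tg)\,dt,$$
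with total mass one. By \eqref{W}, $a_\Phi(\xi;1)=\sum_\Lambda W_{\Phi,\Lambda}(1)$, and the sum is finite.

Let $S$ be a sufficiently large finite set of primes. For $\ell\notin S$, the function $W_{\Phi,\Lambda}$ is a spherical Bessel function of $\Pi_\ell$ with unramified data. Sugano's formula (\cite{Su}; see also \cite{PiS}, \S3.2) states that any such function $W$ satisfies
$$\sum_{m\in\Z}W(h(\ell^m))\,\ell^{m(3/2-s)}=W(1)\frac{L_\ell(s,\Pi)}{L_\ell(s+1/2,\Lambda)},$$
where $L_\ell(s,\Pi)$ is the spinor factor.

We remove the primes in $S$ as follows. Choose an open subgroup $J\subseteq\prod_{\ell\in S}\Z_\ell^\times$ such that $h(J)$ fixes $\Phi$. Choose $t_0\in\Q\xi$ with $\tr(\xi t_0)=1$. Let $f$ be the function on $\Q_S$ whose Fourier transform is the indicator function $1_J$, and put $\Phi'=\int f(b)\,n(bt_0)\Phi\,db$. This is a finite sum with algebraic coefficients, so $\Phi'\in\Pi_0$. By \eqref{W},
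$$W_{\Phi'}(th(r))=1_J(r_S)\,W_\Phi(th(r^S)),\qquad t\in\A_{K,f}^\times,\ r=r_Sr^S\in\A_f^\times.$$
Applying Sugano's formula at all $\ell\notin S$ gives
\begin{equation}\label{key}
W_{\Phi,\Lambda}(1)\,L^S(s,\Pi)=\frac{L^S(s+1/2,\Lambda)}{\mathrm{vol}(J)}\int_{K^\times\backslash\A_{K,f}^\times}\Lambda(t)^{-1}Z(t\Phi',s)\,dt.
\end{equation}
The integral is again a finite sum with algebraic coefficients. Since $W_{\Phi,\Lambda}(1)\ne0$ for some choice of $\Phi,\xi,\Lambda$, the function $L^S(s,\Pi)$ is holomorphic for $\re(s)>1/2$. By Lemma \ref{satake}, changing $S$ multiplies $L^S(s_0,\Pi)$ by a nonzero algebraic number.

The value $L^S(s_0+1/2,\Lambda)=L^S(\kappa/2,\Lambda)$ is a finite $\Qb$-linear combination of absolutely convergent sums $\sum\bar d^{-\kappa}$ over cosets of lattices in $K$. These sums are values at CM points of holomorphic Eisenstein series of weight $\kappa$, and they lie in $\Omega_K^\kappa\Qb$. So Proposition \ref{Zalg} and \eqref{key} imply
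$$a_\Phi(\xi;1)\,L^S(s_0,\Pi)\in\pi^{\kappa-1}\Omega_\xi^\kappa\,\Qb.$$
If $L^S(s_0,\Pi)\ne0$ we can take $C_\Pi=\pi^{\kappa-1}/L^S(s_0,\Pi)$. By Lemma \ref{satake} the Euler product converges absolutely for $\re(s)>3/2$, so this settles all $\kappa\ge5$.

If $\kappa=4$ then $s_0=3/2$. We may replace $\Pi_0$ by its twist by any of the five even characters $\chi$ modulo $11$. Let $t_\ell$ be the sum of the spinor parameters, so $|t_\ell|\le4\ell^{1/2}$. As $s$ decreases to $3/2$, Dirichlet's theorem gives
$$\sum_\chi\log|L^S(s,\Pi\otimes\chi)|=5\sum_{\ell\equiv\pm1\,(11)}\frac{\re(t_\ell)}{\ell^s}+O(1)\ge4\log(s-3/2)+O(1).$$
All five functions are holomorphic at $3/2$, so at most four of them vanish there.
\end{proof}

\begin{rem} For $\kappa=3$ the argument would need a nonzero value $L^S(1,\Pi\otimes\chi)$ with $\chi$ even, which Lemma \ref{satake} does not provide. For $\kappa=2$ the point $s_0$ is the center of the critical strip. This is why we assume $\kappa\ge4$.
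\end{rem}

\section{Higher dimensions}

Now let $n\ge2$. Fix $F\in S_\kappa(\Gamma)$ and $\sigma\in\mathrm{Aut}(\C/\Qb)$, and write $\phi_{\gamma,\xi}=\theta_{\gamma,\xi}^\sigma$. We will show that these are the Fourier--Jacobi coefficients of a cusp form. The difficulty is that nothing is known about their size.

That formal symmetries can force convergence was shown for Siegel modular forms by Bruinier and Raum \cite{BR}. Pollack \cite{P2} used this principle, together with a quantitative Sturm bound, to prove algebraicity on exceptional groups, and we follow that strategy. Those proofs compare expansions along different parabolic subgroups, while $G$ has only one conjugacy class of proper rational parabolic subgroups. We use instead the development coefficients, in the sense of \cite{EZ}, along the rational quaternionic lines through a cusp.

Let $G_1\subseteq G$ be the copy of $\Sp(1,1)$ that acts on $(x,z)$, and put $\Gamma_\gamma=G_1(\Q)\cap\gamma^{-1}\Gamma\gamma$. Write $\phi^{(j)}$ for the homogeneous part of degree $j$ of an entire function $\phi$. For $v\in\C^{2n-2}$ let
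$$R_v=\sum_{a,k}v_ap_k\,\partial/\partial w_{ak}.$$

\begin{lem}\label{dev} For all $\gamma\in G(\Q)$, $j\ge0$ and $v\in\C^{2n-2}$, the series
$$\Psi_{\gamma,j,v}=\sum_\xi\phi_{\gamma,\xi}^{(j)}(v)\,(pu_\xi)^{\kappa+j}q^\xi$$
is a cusp form of weight $\kappa+j$ for $\Gamma_\gamma$. Moreover $\Psi_{\gamma,j,v}\circ g=\Psi_{\gamma g,j,v}$ for all $g\in G_1(\Q)$.
\end{lem}
\begin{proof} The operator $R_v$ preserves the first condition in \eqref{reg} and commutes with $G_1$. The commutator $[D_a,R_v]=\sum_bv_b(\partial_{a1}\partial_{b2}-\partial_{a2}\partial_{b1})$ kills regular functions by Lemma \ref{basic}. So $\frac1{j!}R_v^j(F\circ\gamma)|_{w=0}$ is regular of weight $\kappa+j$ and invariant under $\Gamma_\gamma$. Its norm is finite, because the harmonic functions $F\circ g$, $g\in G(\R)$, are uniformly bounded near any fixed point, and hence so are their derivatives.

The Fourier coefficients of this cusp form at $g\in G_1(\Q)$ are $\theta_{\gamma g,\xi}^{(j)}(v)$. Expand it in an arithmetic basis (Proposition \ref{n1}) and apply $\sigma$ to its coordinates. If $v$ is algebraic, the result is a cusp form whose coefficients at $g$ are $\phi_{\gamma g,\xi}^{(j)}(v)$. The general case follows since everything is polynomial in $v$.
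\end{proof}

Let $\gamma_1,\dots,\gamma_h$ represent $\Gamma\backslash G(\Q)/P(\Q)$. We need reduction theory on the lines through these cusps, uniformly in the denominator of the line.

\begin{lem}\label{red} There are a constant $c>0$ and a $\Gamma$-stable lattice $L\subseteq B^{n+1}$ with the following property. If $\gamma=\gamma_in(\lambda,0)$ with $\lambda\in k^{-1}\OO^{n-1}$ and $k\in\mathbb N$, then there is a finite set $\Sigma_\gamma\subseteq G_1(\Q)$ such that
$$\gamma\Sigma_\gamma X_\infty\subseteq L\qquad\text{and}\qquad\mathcal D=\Gamma_\gamma\Sigma_\gamma\{y\ge c/k^2\}.$$
\end{lem}
\begin{proof} Choose $c$ and a finite set $\Sigma\subseteq G_1(\Q)$ with $\mathcal D=G_1(\Z)\Sigma\{y\ge c\}$. Choose $k_0$ with $k_0\Sigma X_\infty\subseteq\OO^{n+1}$. The similitude $\delta=\diag(1,k^2)$ of $B^2$ fixes $X_\infty$ and acts on $\mathcal D$ by $x\mapsto x/k^2$. Therefore
$$\mathcal D=\delta G_1(\Z)\Sigma\delta^{-1}\{y\ge c/k^2\}.$$
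Since $\delta G_1(\Z)\delta^{-1}$ is commensurable with $\Gamma_\gamma$, a finite subset $\Sigma_\gamma$ of $\delta G_1(\Z)\Sigma\delta^{-1}$ has the second property.

For $g\in\Sigma_\gamma$ we have $gX_\infty=(x,0,z)$ with $k_0x\in\OO$ and $k_0z\in k^2\OO$. Hence
$$n(\lambda,0)gX_\infty=(x+\tfrac12|\lambda|^2z,\ \lambda z,\ z)\in(2k_0)^{-1}\OO^{n+1}.$$
So we can take any $\Gamma$-stable lattice $L$ that contains all $\gamma_i(2k_0)^{-1}\OO^{n+1}$.
\end{proof}

\begin{prop}\label{growth} Let $M(R)=1+\max\{\|\phi_{\gamma_i,\xi}\|:1\le i\le h,\ |\xi|\le R\}$. Then $\log M(R)=o(R)$.
\end{prop}
\begin{proof} $M(R)$ is finite by Lemma \ref{theta}. Suppose first that $\gamma X_\infty\in L$. Write $\gamma\in\Gamma\gamma_ib$ with $b\in P(\Q)$ and $bX_\infty=X_\infty d$. Then $\gamma_iX_\infty d\in L$, so $|d|$ is bounded below. By \eqref{Pact} and Lemma \ref{theta},
\begin{equation}\label{compare}
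\|\phi_{\gamma,\xi}\|\le|d|^{\kappa+2}M(C_0|\xi|),
\end{equation}
where $C_0$ does not depend on $\gamma$.

\emph{Step 1: bounding the development coefficients by $M$.} Let $\gamma$ and $k$ be as in Lemma \ref{red}, and put $y_0=c/k^2$. The numbers $b_j=\sup_{|v|=1}\|\Psi_{\gamma,j,v}\|$ are finite by Lemma \ref{dev}. By Lemmas \ref{dev} and \ref{red},
$$b_j\le\sup_{g\in\Sigma_\gamma,\ y\ge y_0,\ |v|=1}\ \sum_\xi T_\xi,\qquad T_\xi=y^{(\kappa+j)/2+1}\,|\phi^{(j)}_{\gamma g,\xi}(v)|\,e^{-4\pi|\xi|y}.$$
We have the two estimates
$$T_\xi\le2^{(\kappa+j)/2+1}\,b_j\,e^{-2\pi|\xi|y},\qquad T_\xi\le\|\phi_{\gamma g,\xi}\|\,y^{\kappa/2+1}e^{-2\pi|\xi|y}.$$
The first is \eqref{hecke} for $\Psi_{\gamma,j,v}$ at height $y/2$. The second is Cauchy's estimate on a circle of radius $\sqrt y$.

If $|\xi|>(j+A)/y_0$, the first estimate gives $T_\xi\le2^{\kappa/2+1}e^{-\pi A}e^{-\pi|\xi|y_0}b_j$. The index $\xi$ runs through a lattice that does not depend on $j$. So for a suitable $A$, independent of $j$, these terms sum to at most $b_j/2$. For the remaining terms we use the second estimate and \eqref{compare}. This gives
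\begin{equation}\label{step1}
b_j\le A_1\,M(C_1k^2j+A_1)\qquad\text{for all }j\ge0.
\end{equation}
Here $A_1$ depends on $\gamma$ and $k$, but $C_1=C_0/c$ does not.

\emph{Step 2: bounding $M$ by the development coefficients.} Fix $\varepsilon>0$. By Dirichlet's approximation theorem, the open balls
$$|w-\lambda|<\varepsilon/k,\qquad k\in\mathbb N,\ \lambda\in k^{-1}\OO^{n-1},$$
cover $\HH^{n-1}$. The functions $|\phi_{\gamma_i,\xi}(wu_\xi)|e^{-2\pi|\xi||w|^2}$ have a common lattice of periods. So there is a finite set of these balls, depending only on $\varepsilon$, such that each of the functions attains its maximum in one of them.

Let $|\xi|\le R$, let $(k,\lambda)$ belong to such a ball for $\phi_{\gamma_i,\xi}$, and put $\rho=\varepsilon/k$ and $\gamma=\gamma_in(\lambda,0)$. The function $\phi=\phi_{\gamma,\xi}=U_{\lambda u_\xi}\phi_{\gamma_i,\xi}$ has the same norm as $\phi_{\gamma_i,\xi}$ and attains it in $|\zeta|\le\rho$. Thus
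$$\|\phi\|\le\sum_{j\ge0}\rho^j\max_{|v|=1}|\phi^{(j)}(v)|.$$
By Cauchy's estimate with radius $2\rho$, the $j$-th term is at most $2^{-j}e^{8\pi R\rho^2}\|\phi\|$. So the terms with $j>j_0=\lceil40R\rho^2\rceil+1$ sum to at most $\|\phi\|/2$. By \eqref{hecke} for $\Psi_{\gamma,j,v}$ at height $\rho^2$, the $j$-th term is also at most $\rho^{-\kappa-2}e^{4\pi R\rho^2}b_j$. We use this for $j\le j_0$, together with \eqref{step1}.

The point is that $k^2j_0\le40\varepsilon^2R+2k^2$, so $k$ drops out of the main term. Since only finitely many $\gamma$ and $k$ occur, we obtain
$$M(R)\le A_2(1+R)\,e^{4\pi\varepsilon^2R}\,M(40C_1\varepsilon^2R+A_2),$$
where $A_2$ depends on $\varepsilon$ but not on $R$. If $40C_1\varepsilon^2<1/2$, then $\log M(R)\le13\varepsilon^2R+\log M(R/2)$ for all large $R$. Iterating gives $\limsup R^{-1}\log M(R)\le26\varepsilon^2$. Now let $\varepsilon\to0$.
\end{proof}

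\begin{proof}[Proof of Theorem \ref{main}] By Proposition \ref{growth} and \eqref{Pact}, the series
$$F_\gamma=\sum_\xi\phi_{\gamma,\xi}(wu_\xi)(pu_\xi)^\kappa q^\xi,\qquad\gamma\in G(\Q),$$
converge locally uniformly for $y>0$. Their terms are regular and in particular harmonic, so they converge with all derivatives and define regular functions on the negative cone. We have $F_{\gamma b}=F_\gamma\circ b$ for $b\in P(\Q)$ by Lemma \ref{theta}, and $F_\gamma$ depends only on $\Gamma\gamma$.

Let $g\in G_1(\Q)$ and $\Delta=F_{\gamma g}-F_\gamma\circ g$. Lemma \ref{dev} says that $R_v^j\Delta$ vanishes on $w=0$ for all $v$ and $j$. The derivatives in Lemma \ref{basic}(ii) are symmetric in the column indices, and therefore also in the row indices. So those in the $w$-directions can be recovered from the polynomials $R_v^j\Delta$ in $v$ and $p$. Hence $\Delta$ vanishes to infinite order along $w=0$. It is real-analytic, so $\Delta=0$.

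By the Bruhat decomposition, $P(\Q)$ and $G_1(\Q)$ generate $G(\Q)$. Therefore $F_\gamma=F_1\circ\gamma$ for all $\gamma$, and $F_1$ is $\Gamma$-invariant. It decays exponentially at every cusp, so $F_1\in S_\kappa(\Gamma)$ by reduction theory.

Now send each cusp form to the list of all Taylor coefficients of its $\theta_{\gamma,\xi}$, with those of degree $j$ divided by $\Omega_\xi^{\kappa+j}$. We have shown that the image of $S_\kappa(\Gamma)$ is stable under $\mathrm{Aut}(\C/\Qb)$. Choose entries of the list that form a basis of the dual space of $S_\kappa(\Gamma)$. The dual basis is fixed by $\mathrm{Aut}(\C/\Qb)$, so it consists of arithmetic forms.
\end{proof}

\section{Algebraic Fourier coefficients}

For an imaginary quadratic field $K$, let $S_\kappa^K(\Gamma)$ be the space of forms \textbf{supported on $K$}, i.e. those for which $c(\gamma,\xi)=0$ for all $\gamma$ whenever $\Q(\xi)\ne K$. We will use Schneider's theorem \cite{Sc}: the quotient of nonzero periods of two non-isogenous elliptic curves with algebraic invariants is transcendental. In particular $\Omega_K/\Omega_{K'}\notin\Qb$ for $K\ne K'$.

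\begin{proof}[Proof of Theorem \ref{neg}] In an arithmetic basis, $S^K_\kappa(\Gamma)$ is cut out by linear equations over $\Qb$. So it has an arithmetic basis of its own, and dividing this by $\Omega_K^\kappa$ gives a basis with algebraic Fourier coefficients. This proves one direction.

Conversely, suppose $S_\kappa(\Gamma)$ has a basis with algebraic Fourier coefficients, and view it as a space of functions $c(\gamma,\xi)$. For every $\sigma\in\mathrm{Aut}(\C/\Qb)$ it is stable under $c\mapsto\sigma(c)$. By Theorem \ref{main} it is also stable under $c\mapsto\Omega_\xi^\kappa\sigma(\Omega_\xi^{-\kappa}c)$. Hence it is stable under multiplication by the functions $(\Omega_\xi/\sigma\Omega_\xi)^\kappa$. These operators are diagonalizable and commute. If a simultaneous eigenvector has nonzero coefficients belonging to both $K$ and $K'$, then $(\Omega_K/\Omega_{K'})^\kappa$ is fixed by every $\sigma$, and $K=K'$ by Schneider's theorem. Therefore
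\begin{equation}\label{split}
S_\kappa(\Gamma)=\bigoplus_KS_\kappa^K(\Gamma).
\end{equation}

Now let $\kappa>4n$. A basis with algebraic coefficients for a subgroup gives one for $\Gamma$ by averaging. So it is enough to find one $\Gamma$ for which \eqref{split} fails. Fix an odd prime $\ell$ that is unramified in $B$, and let $\Gamma=\Gamma(\ell M)$ with $\ell\nmid M$. The group $Q=\Gamma(M)/\Gamma\cong\Sp_{2n+2}(\mathbb F_\ell)$ acts on $S_\kappa(\Gamma)$ and preserves each $S_\kappa^K(\Gamma)$.

We claim that for large $M$ every irreducible representation of $Q$ occurs. Put $z_0=-\langle X_0,X\rangle$ and $\varphi(X,p)=|z_0|^{-2}\big((pz_0^{-1})_1\big)^\kappa$, where $\langle X_0,X_0\rangle=-1$. This is regular by Lemma \ref{basic}(i). It is a component of Arakawa's kernel function \cite{Ar}. Its norm at distance $r$ from $X_0$ is a constant times $(\cosh r)^{-\kappa-2}$, while the volume of a ball grows like $e^{(4n+2)r}$. So the Poincar\'e series $F_0=\sum_{\gamma\in\Gamma}\varphi\circ\gamma$ converges absolutely and lies in $S_\kappa(\Gamma)$. Consider the $Q$-equivariant map
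$$S_\kappa(\Gamma)\longrightarrow\C[Q],\qquad F\longmapsto\sum_{\delta\in Q}F(\delta X_0,(1,0))\,[\delta].$$
The image of $F_0$ differs from $[1]$ in the $1$-norm by at most $\sum_{1\ne\gamma\in\Gamma(M)}|\varphi(\gamma X_0,(1,0))|$, which tends to zero as $M\to\infty$. For large $M$ the image of $F_0$ is therefore a unit, and the map is surjective. This proves the claim.

If \eqref{split} held, the Steinberg representation of $Q$ would occur in a single $S_\kappa^K(\Gamma)$. Its restriction to the $\ell$-subgroup formed by the elements $n(0,t)$ is a multiple of the regular representation. So $S^K_\kappa(\Gamma)$ would contain an eigenvector for every character of this subgroup. The character prescribes the class of $\ell\xi$ modulo $\ell$ for all indices $\xi$ in the expansion \eqref{FJ} of the eigenvector at $\gamma=1$. We can choose this class so that $-|\ell\xi|^2$ is a nonzero square modulo $\ell$, and we can also choose it so that $-|\ell\xi|^2$ is a nonsquare. Then $\ell$ is both split and inert in $K$, a contradiction.
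\end{proof}

\begin{ex} Both kinds of behavior can be seen in the known forms for $n=1$. The theta series of \cite{YN} are restrictions of singular forms on the group $\mathrm U(2,2)$ attached to one imaginary quadratic field, and their coefficients are algebraic. For the Arakawa lift of a pair of eigenforms $(f,f')$ on $\mathrm{GL}_2\times B^\times$, the formula of \cite{MN} expresses the coefficients of index $\xi$ through the values of the weight $\kappa$ cusp form $f$ at CM points of $\Q(\xi)$. When $f$ is normalized these values lie in $(\Omega_\xi/\pi)^\kappa\Qb$, in agreement with Theorem \ref{main}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{An} A. Andrianov. Euler products corresponding to Siegel modular forms of genus 2. \emph{Russian Math. Surveys}, 29(3):45--116, 1974.

\bibitem{Ar} T. Arakawa. On certain automorphic forms of $\Sp(1,q)$. In \emph{Automorphic forms of several variables (Katata, 1983)}, Progr. Math. 46, pages 1--48. Birkh\"auser, 1984.

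\bibitem{Ba} R. Baston. Quaternionic complexes. \emph{J. Geom. Phys.}, 8:29--52, 1992.

\bibitem{Bo} A. Borel. Stable real cohomology of arithmetic groups II. In \emph{Manifolds and Lie groups}, Progr. Math. 14, pages 21--55. Birkh\"auser, 1981.

\bibitem{BW} A. Borel and N. Wallach. \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}. Second edition, Amer. Math. Soc., 2000.

\bibitem{BR} J. H. Bruinier and M. Westerholt-Raum. Kudla's modularity conjecture and formal Fourier--Jacobi series. \emph{Forum Math. Pi}, 3:e7, 2015.

\bibitem{EZ} M. Eichler and D. Zagier. \emph{The theory of Jacobi forms}. Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{GW} B. Gross and N. Wallach. On quaternionic discrete series representations, and their continuations. \emph{J. Reine Angew. Math.}, 481:73--123, 1996.

\bibitem{Ha} G. Harder. Eisenstein cohomology of arithmetic groups. The case $\mathrm{GL}_2$. \emph{Invent. Math.}, 89:37--118, 1987.

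\bibitem{Hs} M. Harris. Occult period invariants and critical values of the degree four $L$-function of $\mathrm{GSp}(4)$. In \emph{Contributions to automorphic forms, geometry, and number theory}, pages 331--354. Johns Hopkins Univ. Press, 2004.

\bibitem{HMY} A. Hilado, F. McGlade and P. Yan. Fourier coefficients and algebraic cusp forms on $\mathrm U(2,n)$. arXiv:2404.17743.

\bibitem{KS} H. Kim and Y. Shan. Rationality of quaternionic Eisenstein series on $\mathrm U(2,n)$. arXiv:2601.21223.

\bibitem{Mu} D. Mumford. \emph{Tata lectures on theta I}. Progr. Math. 28, Birkh\"auser, 1983.

\bibitem{MN} A. Murase and H. Narita. Fourier expansion of Arakawa lifting I: An explicit formula and examples of non-vanishing lifts. \emph{Israel J. Math.}, 187:317--369, 2012. Part II: arXiv:1410.4638.

\bibitem{Na} H. Narita. Fourier--Jacobi expansion of automorphic forms on $\Sp(1,q)$ generating quaternionic discrete series. \emph{J. Funct. Anal.}, 239:638--682, 2006.

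\bibitem{NaP} H. Narita. Research plans. Osaka City University Advanced Mathematical Institute, 2006 and 2007.

\bibitem{PS} I. Piatetski-Shapiro. $L$-functions for $\mathrm{GSp}_4$. \emph{Pacific J. Math.}, 181(3):259--275, 1997.

\bibitem{PiS} A. Pitale and R. Schmidt. Integral representation for $L$-functions for $\mathrm{GSp}_4\times\mathrm{GL}_2$. arXiv:0807.3522.

\bibitem{P1} A. Pollack. Exceptional theta functions and arithmeticity of modular forms on $G_2$. arXiv:2211.05280.

\bibitem{P2} A. Pollack. Automatic convergence and arithmeticity of modular forms on exceptional groups. arXiv:2408.09519.

\bibitem{RS} B. Roberts and R. Schmidt. \emph{Local newforms for $\mathrm{GSp}(4)$}. Lecture Notes in Math. 1918, Springer, 2007.

\bibitem{Sc} T. Schneider. Arithmetische Untersuchungen elliptischer Integrale. \emph{Math. Ann.}, 113:1--13, 1937.

\bibitem{Sh1} G. Shimura. On some arithmetic properties of modular forms of one and several variables. \emph{Ann. of Math.}, 102:491--515, 1975.

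\bibitem{Sh2} G. Shimura. Theta functions with complex multiplication. \emph{Duke Math. J.}, 43:673--696, 1976.

\bibitem{Su} T. Sugano. On holomorphic cusp forms on quaternion unitary groups of degree 2. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 31:521--568, 1985.

\bibitem{VZ} D. Vogan and G. Zuckerman. Unitary representations with nonzero cohomology. \emph{Compositio Math.}, 53:51--90, 1984.

\bibitem{Wa} N. Wallach. On the constant term of a square integrable automorphic form. In \emph{Operator algebras and group representations II}, pages 227--237. Pitman, 1984.

\bibitem{Wi} B. Williams. A construction of antisymmetric modular forms for Weil representations. \emph{Math. Z.}, 296:391--408, 2020.

\bibitem{YN} A. Yamauchi and H. Narita. Some vector-valued singular automorphic forms on $\mathrm U(2,2)$ and their restriction to $\Sp(1,1)$. \emph{Internat. J. Math.}, 23, 2012.

\end{thebibliography}

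\end{document}
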